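\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Collision Drag and Second Viscosity in Two-Fluid Hydrodynamics
of Superfluid $^3$He in Aerogel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The damping of hydrodynamic sound in superfluid $^3$He-B in aerogel is
calculated microscopically for nonmagnetic scatterers with arbitrary phase
shifts. Existing attenuation formulas contain the friction and the shear
viscosity. We show that a second viscosity enters at the same order in
frequency, and we give explicit expressions for all three coefficients,
including vertex corrections. An operator identity, valid for any
spin-independent potential, prevents zero-energy quasiparticles from
contributing to the frictional damping. In the gapless state the frictional
relaxation time vanishes as $T^2$. The residual damping of the fourth sound is
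then due to the second viscosity alone, and it depends on the scatterers only
through the order parameter and the residual density of states. In the slow
mode, the new term is at least $5/16$ of the shear term at every temperature,
and near $T_c$ it diverges in the same way as the frictional term.
\end{abstract}

\maketitle

\section{Introduction}

Sound is one of the most direct probes of dissipation in liquid $^3$He. In the
superfluid phases its low-frequency behavior follows from two-fluid
hydrodynamics, in which a few transport coefficients determine the damping.
When the liquid fills a silica aerogel, the strands scatter quasiparticles,
break Cooper pairs and may close the energy gap. They also take part in the
oscillation.

McKenna {\it et al.}\cite{McKenna} locked the normal component to the elastic
aerogel and obtained a fast and a slow mode. Both were observed in $^3$He by
Golov {\it et al.}\cite{Golov} Ichikawa {\it et al.}\cite{Ichikawa} traced the
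coupling in the normal phase to the momentum transferred in collisions.
Miura {\it et al.}\cite{Miura} carried this collision drag into the superfluid
phase through a force $\rho_n({\bf v}_n-{\bf v}_a)/\tau_{\rm f}$. They expressed
the attenuation of the fast and slow modes through $\tau_{\rm f}$ and the shear
viscosity $\eta$, and that of the fourth sound in a narrow pore through
$\tau_{\rm f}$ alone. Both parameters were left phenomenological.

Higashitani {\it et al.}\cite{Higashitani} later calculated $\tau_{\rm f}$ and
$\eta$ for $s$-wave scatterers by the Keldysh method. Their theory has been
used to interpret ultrasound\cite{Choi} and fourth sound\cite{Obara}
experiments. Its attenuation formula, reproduced as eq.~(1) of
Ref.~\onlinecite{Choi}, again contains only $\tau_{\rm f}$ and $\eta$. In the
$s$-wave calculation the frictional part goes to zero as $T\to0$, while the
viscous part stays finite in the gapless state. Choi {\it et al.}\cite{Choi}
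found the quantitative agreement with their data unsatisfactory and named the
higher partial waves as one likely cause. These are expected to matter because
the strands are much thicker than the Fermi wavelength. More recent work has
turned to the sound velocities in nematic aerogel.\cite{Bratkovsky}

In this paper, we derive the two-fluid equations and their coefficients for
arbitrary phase shifts. We find that the earlier attenuation formulas lack a
term of the leading order $\omega^2$, a second viscosity due to the relaxation
of the imbalance between the particle and hole branches. This coefficient is
known in the pure superfluid.\cite{Khalatnikov,Wolfle} Rainer and
Sauls\cite{Rainer} used kinetic equations for the two branches to obtain fourth
sound line shapes in a fixed aerogel, but did not separate it. We also show that
the disappearance of the frictional damping at $T=0$ is an exact selection rule,
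and we obtain the law by which it is approached. Together these results give a
universal formula, eq.~(\ref{universal}), for the residual fourth sound damping.
We set $\hbar=k_B=1$.

\section{Derivation of Two-fluid Hydrodynamic Equations}

We use the homogeneous scattering model\cite{Thuneberg} with weak-coupling
pairing and the Landau parameters $F_0\equiv F_0^s$ and $F_1\equiv F_1^s$. We
work to leading order in $T_c/E_F$ and $1/p_F\ell$, where $\ell$ is the mean
free path, and we neglect inelastic collisions. The entropy terms of the
two-fluid equations are of higher order in $T/E_F$ and drop out. After a
constant spin rotation the quasiparticle Hamiltonian is
\begin{equation}
H=[\xi_p+U({\bf r})]\hat\tau_3+\Delta\,{\bm\sigma}\cdot\hat{\bf p}\,\hat\tau_1 ,
\label{ham}
\end{equation}
where $U$ is the aerogel potential, $\Delta$ is the uniform order parameter and
$\hat\tau_i$ are Nambu matrices. The density of states of both spins is
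$N_F=2N_0$, the mass density is $\rho=mn$, and
\begin{equation}
K=n^2/N_F=np_Fv_F/3,\qquad \rho C_1^2=K(1+F_0).
\end{equation}

Let the aerogel be displaced by $u\propto e^{iqz-i\omega t}$ along $z$, with
$v_a=\dot u$. Following Tsuneto,\cite{Tsuneto} we use coordinates attached to
the scatterers. This adds $-p_zv_a-p_Fv_F\hat p_z^2\,\partial_zu$ to the
quasiparticle energy. Removing the condensate phase $2\chi$ adds
$\dot\chi+mv_Fv_s\hat p_z$, where $mv_s=\partial_z\chi$. The Landau fields add
$F_0\delta n/N_F+F_1p_zJ/3nm^*$, where $J$ is the mass current. With
$J_r=J-\rho v_a$ and Legendre polynomials $P_L(\hat p_z)$, the sum is
\begin{eqnarray}
&&\delta H=\psi_0\hat\tau_3+\psi_1P_1+\psi_2P_2\hat\tau_3,\qquad
\psi_0=\dot\chi+\frac{F_0\delta n-n\partial_zu}{N_F},\nonumber\\
&&\psi_1=\frac{v_F}{n}\Big[\rho(v_s-v_a)+\frac{F_1}{3}J_r\Big],\qquad
\psi_2=-\frac{2n}{N_F}\partial_zu .
\end{eqnarray}

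We need the response to first order in $\omega$ at fixed $\omega/q$. It can be
evaluated at $q=0$, where isotropy makes it diagonal in $L$, and with the order
parameter held fixed. There are three reasons.
(i) Time reversal excludes a static term of order $q$ linking $L$ to $L\pm1$, so
such terms start at order $q\omega$.
(ii) A static $\delta H$ does not deform the order parameter, since $\psi_0$ and
$\psi_2$ only shift $\xi_p$ and $\psi_1$ has the wrong parity. The massive modes
are therefore of order $\omega$ and act back at order $\omega^2$, and mirror
symmetry decouples the spin waves.
(iii) The occupation of an energy shell, which elastic collisions conserve, is
not driven, because the trace of $\delta H$ over the shell vanishes.
We thus have
\begin{eqnarray}
&&\delta n+n\partial_zu=-N_F(1+i\omega t_0)\psi_0,\nonumber\\
&&J-\rho v_s=-(n/v_F)(Y+i\omega t_1)\psi_1,\label{resp}\\
&&\delta n_2=-(N_F/5)\,i\omega t_2\psi_2 .\nonumber
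\end{eqnarray}
Here $Y$ is the normal fraction without Fermi liquid corrections and
$\delta n_2=\sum_pP_2\,\delta n_p$ is taken in the laboratory frame, in which
the static part of the $L=2$ response cancels. The times $t_L$ are given by the
Kubo formula
\begin{equation}
t_L=\int d\epsilon\,(-n_F')\,{\cal T}[V_L],\qquad
{\cal T}[V]=\frac{\pi}{2N_F}\,
{\rm Tr}\,[V\delta(\epsilon-H)V\delta(\epsilon-H)] ,
\label{kubo}
\end{equation}
with $V_0=\hat\tau_3$, $V_1=\sqrt3P_1$ and $V_2=\sqrt5P_2\hat\tau_3$. The trace
is per unit volume and is averaged over $U$, and $n_F$ is the Fermi function.

The stress in the liquid is $(n/N_F)[(1+F_0)\delta n+2\delta n_2]$. Let $\rho_a$
and $C_a$ be the density and the longitudinal sound velocity of the empty
aerogel. We solve the first two lines of eq.~(\ref{resp}) for $\dot\chi$ and
$J_r$, and add the conservation of mass and of total momentum:
\begin{eqnarray}
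&&\partial_t\delta\rho+\partial_zJ=0,\label{mass}\\
&&\partial_tv_s=-(C_1^2/\rho)\,\partial_z\delta\rho+\zeta_3\,\partial_z^2J_r,
\label{super}\\
&&J_r=(\rho_s-i\omega\tau_{\rm f}\rho_n)(v_s-v_a),\label{drag}\\
&&\partial_t(J+\rho_av_a)=-C_1^2\partial_z\delta\rho
+\rho_aC_a^2\partial_z^2u+\tfrac43\eta\,\partial_z^2v_a .\label{mom}
\end{eqnarray}
The coefficients are
\begin{equation}
\frac{\rho_s}{\rho}=\frac{1-Y}{1+F_1Y/3},\quad
\tau_{\rm f}=\frac{t_1}{Y(1+F_1Y/3)},\quad
\eta=\frac35Kt_2,\quad \zeta_3=\frac{Kt_0}{\rho^2},
\label{coef}
\end{equation}
and $\rho_n=\rho-\rho_s$. If $v_n$ is defined by $J=\rho_nv_n+\rho_sv_s$,
eq.~(\ref{drag}) is the low-frequency form of the drag law of Miura
{\it et al.}\cite{Miura} The last term of eq.~(\ref{super}) is absent from their
equations. It has the form of Khalatnikov's second viscosity.\cite{Khalatnikov}

\section{Sound Dispersion Relation}

We put $c=\omega/q$ and eliminate $\delta\rho$ and $v_s$. To first order in
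$\omega$ this gives the symmetric system
\begin{equation}
\begin{pmatrix}
(\rho+\rho_a)c^2-\rho C_1^2-\rho_aC_a^2+\frac43i\omega\eta & c^2-C_1^2\\[2pt]
c^2-C_1^2 & (c^2-C_4^2)/\rho_s+i\omega D
\end{pmatrix}
\begin{pmatrix}v_a\\ J_r\end{pmatrix}=0,
\label{disp}
\end{equation}
where
\begin{equation}
C_4^2=\rho_sC_1^2/\rho,\qquad D=\zeta_3+c^2\rho_n\tau_{\rm f}/\rho_s^2 .
\end{equation}
Without dissipation the determinant gives the relation of McKenna
{\it et al.}\cite{McKenna} with zero second sound velocity. Let $C$ be either
root, and let $r=J_r/v_a=-\rho_s(C^2-C_1^2)/(C^2-C_4^2)$. First-order
perturbation theory gives the attenuation $\alpha={\rm Im}\,q$ as
\begin{equation}
\alpha=\frac{\omega^2}{2C^3}\,
\frac{\frac43\eta+r^2D}{\rho_a+\rho_n+(\rho_s+r)^2/\rho_s}.
\end{equation}
Thus every attenuation formula of Ref.~\onlinecite{Miura} is corrected by the
replacement
\begin{equation}
\tau_{\rm f}\ \longrightarrow\ \tau_{\rm f}+\frac{\rho_s^2\zeta_3}{\rho_nC^2}.
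\end{equation}

In a soft aerogel, $\rho_aC_a^2\ll\rho_nC_1^2$ and $C_a\ll C_1$. The fast mode
then has $r=\rho_s\rho_a/\rho_n$ and
$C_f^2=(\rho_nC_1^2+\rho_aC_4^2)/(\rho_n+\rho_a)$. The slow mode has $r=-\rho$
and $C_s^2=\rho_aC_a^2/(\rho_a+\rho\rho_n/\rho_s)$. Their attenuations are
\begin{eqnarray}
&&\alpha_f=\frac{\omega^2}{2C_f^3}\frac{C_1^2-C_4^2}{(1+\rho_a/\rho_n)^2}
\Big[\frac{4\eta}{3\rho_nC_f^2}+\frac{\rho_a^2}{\rho_n^2}
\Big(\tau_{\rm f}+\frac{\rho_s^2\zeta_3}{\rho_nC_f^2}\Big)\Big],\\
&&\alpha_s=\frac{\omega^2}{2C_s}
\Big[\frac{K}{\rho_aC_a^2}\Big(t_0+\frac45t_2\Big)
+\frac{\rho^2}{\rho_a\rho_s+\rho\rho_n}\,\frac{\rho_n\tau_{\rm f}}{\rho_s}\Big].
\label{slow}
\end{eqnarray}
It remains to calculate $Y$ and the three times $t_L$.

\section{Selection Rule for the Drag}

Consider the operator $O=\sigma_z\hat\tau_1$, which describes a triplet pair at
a single point. It anticommutes with $(\xi_p+U)\hat\tau_3$, and
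$\{{\bm\sigma}\cdot\hat{\bf p},\sigma_z\}=2\hat p_z$. Therefore
\begin{equation}
HO+OH=2\Delta\,\hat p_z .
\label{anti}
\end{equation}
Between exact eigenstates of $H$ this reads
\begin{equation}
\langle i|\hat p_z|j\rangle=\frac{E_i+E_j}{2\Delta}\langle i|O|j\rangle .
\end{equation}
The current has no matrix element between states of zero energy, however many
of them there are. Substituting in eq.~(\ref{kubo}), we find
\begin{equation}
t_1=\int d\epsilon\,(-n_F')\,\frac{\epsilon^2}{\Delta^2}\,{\cal C}(\epsilon),
\qquad {\cal C}={\cal T}[\sqrt3\,O].
\label{rule}
\end{equation}
No expansion in $U$ has been made. Equation (\ref{rule}) holds for any size,
shape and correlation of the strands. It implies $t_1=O(T^2)$ whenever
${\cal C}$ is bounded near $\epsilon=0$. We shall show below that, in the
gapless state of the homogeneous scattering model, ${\cal C}(0)$ is finite and
strictly positive.

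The argument extends to other uniform phases. For a pairing term
$\sigma_\beta A_{\beta i}\hat p_i\hat\tau_1$ with real $A$, one has
$\{H,\sigma_\beta\hat\tau_1\}=2A_{\beta i}\hat p_i$. This covers flow along the
axis of the polar phase. For the A phase the pairing term is
$\Delta\sigma_z(\hat p_x\hat\tau_1+\hat p_y\hat\tau_2)$, and the operators
$\sigma_z\hat\tau_1$ and $\sigma_z\hat\tau_2$ give the rule for flow in the $xy$
plane.

\section{Impurity Scattering with General Phase Shifts}

We now evaluate eq.~(\ref{kubo}) in the self-consistent $T$-matrix
approximation. The ladder vertex corrections must be kept in a $p$-wave
state.\cite{Hirschfeld} The scatterers have density $n_i$ and phase shifts
$\delta_l$, of which an arbitrary finite number are nonzero. We put
$\Gamma=n_i/2\pi N_0$.

As in the theory of ions in $^3$He-B,\cite{Baym,TKR} we use channels of total
angular momentum $j=|\kappa|-1/2$. The orbital momentum is $l=\kappa$ for
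$\kappa>0$ and $l=-\kappa-1$ for $\kappa<0$. The operator
$h={\bm\sigma}\cdot\hat{\bf p}$ satisfies $h^2=1$ and turns $\kappa$ into
$-\kappa$. The unitary transformation ${\rm diag}(1,h)$ in Nambu space leaves
$V_L$ unchanged and replaces the pairing term by $\Delta\hat\tau_1$. In channel
$\kappa$ a particle then has the phase shift $\delta_\kappa\equiv\delta_{l(\kappa)}$
and a hole has $\delta_{-\kappa}$. We define
\begin{equation}
\theta_\kappa=\delta_\kappa-\delta_{-\kappa},\qquad
\varphi_\kappa=\delta_\kappa+\delta_{-\kappa}.
\end{equation}

Write the retarded propagator as $\int d\xi\,G=-i\pi B^2$, with $|\gamma|\le1$ and
\begin{equation}
B=\frac{1+\gamma\hat\tau_1}{\sqrt{1-\gamma^2}},\quad B^2=g+f\hat\tau_1,\quad
g=\frac{1+\gamma^2}{1-\gamma^2},\quad f=\frac{2\gamma}{1-\gamma^2}.
\end{equation}
The density of states is $N_F{\rm Re}\,g$. It vanishes for $|\gamma|=1$, and such
energies do not contribute to eq.~(\ref{kubo}). The $T$-matrix is given by
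$T_\kappa^{-1}=-\pi N_0[{\rm diag}(\cot\delta_\kappa,-\cot\delta_{-\kappa})-iB^2]$.
Inverting this $2\times2$ matrix, we obtain
\begin{equation}
S_\kappa\equiv1-2\pi iN_0BT_\kappa B
=\frac{e^{i\varphi_\kappa\hat\tau_3}+if\sin\theta_\kappa\,\hat\tau_1}{d_\kappa},
\qquad d_\kappa=\cos\theta_\kappa-ig\sin\theta_\kappa .
\label{smat}
\end{equation}
We label its elements by a branch index $s=\pm$. The element $S^{+-}$ converts
one branch into the other.

By rotation and parity symmetry the forward amplitude is a spin scalar, so the
self-energy is $n_i\sum_\kappa|\kappa|T_\kappa$. With $E=\epsilon g-\Delta f$,
\begin{equation}
BG^{-1}B=E+(\epsilon f-\Delta g)\hat\tau_1-\xi\hat\tau_3
+i\Gamma\sum_\kappa|\kappa|(1-S_\kappa).
\end{equation}
Self-consistency requires this matrix to be diagonal:
\begin{equation}
\epsilon f-\Delta g=i\Gamma\sum_\kappa|\kappa|S^{+-}_\kappa,
\quad\text{or}\quad
\frac{\Delta}{f}-\frac{\epsilon}{g}
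=2i\Gamma\sum_{k\ge1}\frac{k\sin^2\theta_k}{1+f^2\sin^2\theta_k}.
\label{self}
\end{equation}
The gap equation is
$\ln(T/T_{c0})=2\pi T\sum_{n\ge0}[if(i\epsilon_n)/\Delta-1/\epsilon_n]$, where
$\epsilon_n=(2n+1)\pi T$. In terms of the columns $e_\pm$ of $B$,
\begin{equation}
G=\sum_s\frac{e_se_s^T}{\Omega_s-s\xi},\qquad
\Omega_s=E+i\Gamma\sum_\kappa|\kappa|(1-S_\kappa^{ss}),\qquad
{\rm Im}\,\Omega_s>0 .
\end{equation}

We turn to the vertex. It is a spin matrix depending on $\hat{\bf p}$, with the
angular momentum and parity of $P_L$. It is therefore a combination of the two
orthonormal functions
\begin{equation}
Z_0=\sqrt{2L+1}\,P_L,\qquad
Z_1=\frac{[{\bm\sigma}\cdot{\bm l},Z_0]}{\sqrt{L(L+1)}},
\end{equation}
where ${\bm l}=-i{\bf p}\times\nabla_p$ and $Z_1$ is absent for $L=0$. Since
${\bm\sigma}\cdot{\bm l}=-(\kappa+1)$, the matrix elements of $Z_a$ are those of
$Z_0$ multiplied by $b_0=1$ or $b_1=(\kappa'-\kappa)/\sqrt{L(L+1)}$. All angular
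sums then reduce to the weights
\begin{equation}
w_{\kappa\kappa'}=\frac12\sum_{j_zj_z'}|\langle\kappa j_z|Z_0|\kappa'j_z'\rangle|^2
=2|\kappa\kappa'|
\begin{pmatrix}j&L&j'\\ \frac12&0&-\frac12\end{pmatrix}^2
\end{equation}
for even $l+l'+L$, and $w_{\kappa\kappa'}=0$ otherwise. Completeness gives
\begin{equation}
\sum_{\kappa'}w_{\kappa\kappa'}b_ab_{a'}=|\kappa|\,\delta_{aa'} .
\label{complete}
\end{equation}

Let $\Lambda$ be the dressed vertex belonging to $V=\sum_aV^{(a)}Z_a$. Contour
integration gives $\int d\xi\,G\Lambda G^\dagger=2\pi\sum_se_sx_se_s^\dagger$,
where $2\,{\rm Im}\,\Omega_s\,x_s=e_s^T\Lambda e_s^*$. The ladder equation becomes
\begin{equation}
2\,{\rm Im}\,\Omega_s\,x_s=e_s^TVe_s^*
+\Gamma\sum_{s'}\big[(1-S)^{ss'}x_{s'}\,(1-S)^{ss'\dagger}\big]
(\hat{\bf p},\hat{\bf p}).
\end{equation}
We expand $x_s=\sum_ax_{as}Z_a$, project on $Z_a$, and use eq.~(\ref{complete})
to combine the terms linear in $1-S$. The result is $Rx={\sf v}$, with
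${\sf v}_{as}=e_s^TV^{(a)}e_s^*$ and
\begin{equation}
R_{as,a's'}=2\,{\rm Im}E\;\delta_{aa'}\delta_{ss'}
+\Gamma\sum_{\kappa\kappa'}w_{\kappa\kappa'}b_ab_{a'}
\big[\delta_{ss'}-S_\kappa^{ss'}(S_{\kappa'}^{ss'})^*\big].
\label{R}
\end{equation}
For two retarded propagators,
$\int d\xi\,G\Lambda G=-2\pi\sum_se_s\tilde x_se_{-s}^T$, where
$-i(\Omega_++\Omega_-)\tilde x_s=e_s^T\Lambda e_{-s}$. The same steps give
$\tilde R\tilde x=\tilde{\sf v}$, with $\tilde{\sf v}_{as}=e_s^TV^{(a)}e_{-s}$ and
\begin{equation}
\tilde R_{as,a's'}=-2iE\,\delta_{aa'}\delta_{ss'}
+\Gamma\sum_{\kappa\kappa'}w_{\kappa\kappa'}b_ab_{a'}
\big[\delta_{ss'}-S_\kappa^{ss'}S_{\kappa'}^{-s',-s}\big].
\label{Rt}
\end{equation}
For all vertices used here, $V^{(0)}$ is a symmetric and $V^{(1)}$ an
antisymmetric Nambu matrix. Closing the ladders, with
$\delta(\epsilon-H)=(G^\dagger-G)/2\pi i$, we obtain
\begin{equation}
{\cal T}[V]=\tfrac12\big[{\sf v}^TR^{-1}{\sf v}
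+{\rm Re}\,\tilde{\sf v}^T\tilde R^{-1}\tilde{\sf v}\big].
\label{main}
\end{equation}
The nonzero sources are
\begin{equation}
{\sf v}_{0s}=s\,\frac{1-|\gamma|^2}{|1-\gamma^2|}\quad(L=0,2),\qquad
{\sf v}_{0s}=\frac{1+|\gamma|^2}{|1-\gamma^2|},\ \ \tilde{\sf v}_{0s}=f\quad(L=1).
\label{sources}
\end{equation}

The exchange $\kappa\leftrightarrow\kappa'$ shows that $\tilde R$ maps vectors of
the form $(\tilde x_{0s},\tilde x_{1s})=(y_0,sy_1)$ to vectors of the same form.
On them it acts as the symmetric $2\times2$ matrix
$M_{aa'}=\tilde R_{a+,a'+}+(-1)^{a'}\tilde R_{a+,a'-}$. The static $L=1$ response
is its normal-state value plus the Matsubara sum of the retarded ladder, so that
\begin{equation}
Y=1+4\pi T\sum_{n\ge0}\big[f^2(M^{-1})_{00}\big]_{\epsilon=i\epsilon_n}.
\label{Y}
\end{equation}
Equations (\ref{main})--(\ref{Y}) give all the coefficients (\ref{coef}) at every
temperature. The matrices are at most $4\times4$, whatever the number of partial
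waves.

\section{Relaxation Times}

\subsection{Second viscosity and shear viscosity}

Define the branch conversion rate
$\Gamma_c=\Gamma\sum_\kappa|\kappa||S_\kappa^{+-}|^2$. We divide the first form of
eq.~(\ref{self}) by $f$ and take the imaginary part. This gives
$\Delta\,{\rm Im}(g/f)=\Gamma_c\,{\rm Re}\,g/|f|^2$, that is,
\begin{equation}
\Gamma_c=-\frac{2\Delta\,{\rm Im}\,\gamma}{1+|\gamma|^2}\qquad(|\gamma|<1).
\label{conv}
\end{equation}
We also have $E=\epsilon-\Delta\gamma+\gamma(\epsilon f-\Delta g)$ and
$|S^{ss}_\kappa|=|1+\gamma S_\kappa^{+-}|$. With eqs.~(\ref{self}) and
(\ref{conv}) these give
\begin{equation}
2\,{\rm Im}E+\Gamma\sum_\kappa|\kappa|
\big(1-|S_\kappa^{ss}|^2-|S_\kappa^{+-}|^2\big)
=-2\Delta\,{\rm Im}\,\gamma-(1+|\gamma|^2)\Gamma_c=0 .
\label{cons}
\end{equation}

For $L=0$, $w_{\kappa\kappa'}=|\kappa|\delta_{\kappa\kappa'}$, and
eq.~(\ref{cons}) reduces $R$ to $\Gamma_c(1-\hat\tau_1)$ in branch space. Its
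zero mode is the conserved occupation of the energy shell. The source is
orthogonal to this mode and has the eigenvalue $2\Gamma_c$. Hence
${\cal T}[V_0]={\sf v}_{0+}^2/2\Gamma_c$, or
\begin{equation}
t_0=\int d\epsilon\,(-n_F')\,\frac{({\rm Re}\,g)^2}{2\Delta\,|{\rm Im}f|}.
\label{t0}
\end{equation}
The phase shifts enter only through the equilibrium propagator. The rate
$2\Delta|{\rm Im}f|$ is the one found by Schmid and Sch\"on\cite{Schmid} for
charge imbalance in dirty superconductors.

For general $L$, eqs.~(\ref{complete}) and (\ref{cons}) turn the Hermitian part of
$R$ into a sum of squares:
\begin{equation}
{\rm Re}\,x^\dagger Rx=\frac{\Gamma}{2}\sum_{\kappa\kappa'}w_{\kappa\kappa'}
\sum_{ss'}\big|S_\kappa^{ss'}X_{s'}-X_sS_{\kappa'}^{ss'}\big|^2,
\qquad X_s=\sum_ab_ax_{as}.
\label{squares}
\end{equation}
The same formula holds for $\tilde R$, with $S^{ss'}_{\kappa'}$ replaced by
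$(S_{\kappa'}^{-s',-s})^*$.

Both forms are strictly positive for $L=1,2$. To see this, let $k$ be the largest
$|\kappa|$ with $S_\kappa\ne1$. Then $S^{+-}_{\pm k}\neq0$ and $S_{\pm(k+L)}=1$.
The terms $(\kappa,\kappa')=\pm(k,k+L)$ have positive weights and opposite nonzero
values of $b_1$, so they vanish together only for $x=0$. Thus $R$ and $\tilde R$
are invertible at all real energies with $|\gamma|<1$.

The exchange $\kappa\leftrightarrow\kappa'$ also shows that the $2\times2$ blocks
$R_{00}$ and $R_{11}$ are real and symmetric, while $R_{01}=R_{10}^T$ is
imaginary. The block inverse of $R$ therefore satisfies
\begin{equation}
0<(R^{-1})_{aa}\le(R_{aa})^{-1}.
\label{schur}
\end{equation}

We apply this to $L=2$. For a real vector with $x_{1s}=0$, we keep only the terms
$s\ne s'$ of eq.~(\ref{squares}):
\begin{equation}
x^TR_{00}x\ge\Gamma_c\,(x_+^2+x_-^2-2\bar P_2x_+x_-)
\ge\tfrac14\Gamma_c\,(x_+-x_-)^2 .
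\end{equation}
Here $\bar P_2$ is the average of $P_2(\hat{\bf p}\cdot\hat{\bf p}')$ over the
branch-converting cross section, so that $-1/2\le\bar P_2\le1$. The right-hand
side is one quarter of the $L=0$ form, and the sources are the same. Using
${\sf v}^TR_{00}^{-1}{\sf v}=\max_x(2{\sf v}^Tx-x^TR_{00}x)$ and
eq.~(\ref{schur}), we find
\begin{equation}
t_2\le4t_0,\qquad\text{that is,}\qquad
\rho^2\zeta_3\ge\frac{5}{16}\cdot\frac43\,\eta ,
\label{bound}
\end{equation}
at every temperature below $T_c$ and for all phase shifts.

\subsection{Low temperatures}

In the gapless state $g(0)=\nu$ is the reduced residual density of states, and
$f(0)=-i\mu$ with $\mu=\sqrt{1-\nu^2}$. Equation (\ref{self}) becomes
\begin{equation}
\frac{\Delta}{\mu}=2\Gamma\sum_{k\ge1}\frac{k\sin^2\theta_k}{1-\mu^2\sin^2\theta_k}.
\label{zero}
\end{equation}
It has a solution with $\nu>0$ when $2\Gamma\sum_kk\tan^2\theta_k>\Delta$. From
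eq.~(\ref{t0}),
\begin{equation}
t_0(0)=\frac{\nu^2}{2\Delta\sqrt{1-\nu^2}} .
\label{t00}
\end{equation}

We next verify that the ladder approximation respects the selection rule. Let 1
and 2 each stand for retarded or advanced. Since $O$ anticommutes with
$U\hat\tau_3$, the $T$-matrices obey $T_1O+OT_2=-T_1(G_1O+OG_2)T_2$. Together with
eq.~(\ref{anti}), this shows that $G_1O+OG_2$ solves the ladder equation with the
source $2\epsilon O-2\Delta\hat p_z$. This solution cancels from the combination
of four ladders that forms ${\cal T}$, and eq.~(\ref{rule}) follows.

After the transformation ${\rm diag}(1,h)$ we have
$\sqrt3\,O=Z_0\hat\tau_1+\sqrt2\,Z_1i\hat\tau_2$. Its retarded source is
$(\tilde{\sf v}_{0s},\tilde{\sf v}_{1s})=(g,\sqrt2s)$. The solution $GO+OG$
integrates to $(y_0,y_1)=i(1,\sqrt2g)$. The identity just proved therefore reads
\begin{equation}
M\begin{pmatrix}1\\ \sqrt2\,g\end{pmatrix}
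=-2i\begin{pmatrix}E\\ \sqrt2\,\epsilon\end{pmatrix}.
\end{equation}
At $\epsilon=0$ the right-hand side is $(2\Delta\mu,0)^T$. The symmetric matrix $M$
is then fixed by the single element $\lambda=M_{11}>0$:
\begin{equation}
M=\begin{pmatrix}2\Delta\mu+2\nu^2\lambda&-\sqrt2\,\nu\lambda\\
-\sqrt2\,\nu\lambda&\lambda\end{pmatrix}.
\end{equation}
The other source at $\epsilon=0$ is
$({\sf v}_{0s},{\sf v}_{1s})=(0,i\sqrt2\mu s)$. Equation (\ref{main}) gives
\begin{equation}
{\cal C}(0)=\frac{9\nu^2}{2\Delta\mu}+\frac2\lambda
-\mu^2\sum_{ss'}ss'(R^{-1})_{1s,1s'} .
\label{C0}
\end{equation}
This is finite, and ${\cal C}$ is continuous at $\epsilon=0$, because $R$ and
$\tilde R$ are invertible.

To bound ${\cal C}(0)$ from below, note that the symmetry
$(\kappa,\kappa')\to(-\kappa,-\kappa')$ makes $(1,-1)$ an eigenvector of $R_{11}$
at $\epsilon=0$. Call its eigenvalue $\lambda'$. By eq.~(\ref{schur}), the sum in
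eq.~(\ref{C0}) is at most $2/\lambda'$. We denote the quantities of channel
$\kappa'$ by primes and put
\begin{eqnarray*}
&&\Phi=\varphi-\varphi',\qquad \Theta=\theta-\theta',\qquad
\varsigma=\sin\theta\sin\theta',\\
&&A=1-\cos\Phi\cos\theta\cos\theta'+\mu^2\varsigma\cos(\theta+\theta').
\end{eqnarray*}
Inserting eq.~(\ref{smat}) into the two sums of squares, we find
\begin{eqnarray}
&&\lambda=\Gamma\sum_{\kappa\kappa'}\frac{wb_1^2}{|dd'|^2}
\,(A+\nu^2\varsigma\cos\Phi),\nonumber\\
&&\lambda'=\Gamma\sum_{\kappa\kappa'}\frac{wb_1^2}{|dd'|^2}
\,(A-\nu^2\varsigma\cos\Phi+2\mu^2\nu^2\varsigma^2),\\
&&\lambda'-\mu^2\lambda=\Gamma\nu^2\sum_{\kappa\kappa'}\frac{wb_1^2}{|dd'|^2}
\big[1-\cos\Phi\cos\Theta+\mu^2\varsigma(\cos\Theta-\cos\Phi)\big].\nonumber
\end{eqnarray}
Every term of the last sum is nonnegative, since $1-xy\ge|x-y|$ for $|x|,|y|\le1$.
The last two terms of eq.~(\ref{C0}) thus have a nonnegative sum. We conclude that
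\begin{equation}
t_1=\frac{\pi^2T^2}{3\Delta^2}\,{\cal C}(0)+o(T^2),\qquad
9t_0(0)\le{\cal C}(0)<\infty .
\label{T2}
\end{equation}
The impurities keep $Y$ nonzero at $T=0$, so $\tau_{\rm f}$ vanishes exactly as
$T^2$ for all phase shifts. In the gapless state it is therefore not of the order
of the impurity scattering time at low temperatures.

The $s$-wave case provides a check. For $L=2$ the weight vanishes when
$|\kappa|=|\kappa'|=1$, and eqs.~(\ref{R}) and (\ref{zero}) give $R=2\Delta/\mu$ at
$\epsilon=0$. With the normal-state time $\tau_{\rm tr}=1/(4\Gamma\sin^2\delta_0)$,
\begin{equation}
t_2(0)=\mu^2t_0(0)=\tau_{\rm tr}\,\nu^2(\cos^2\delta_0+\nu^2\sin^2\delta_0).
\label{swave}
\end{equation}
This reproduces the known laws $\eta(0)/\eta(T_c)=\nu^2$ and $\nu^4$ in the Born
and unitary limits.\cite{Higashitani,Choi}

\subsection{Vicinity of $T_c$}

Let $2\Gamma_L=n_iv_F\int(1-P_L)\,d\sigma$ be the normal-state relaxation rates:
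\begin{equation}
\Gamma_1=\frac{1}{2\tau_{\rm tr}}=2\Gamma\sum_{k\ge1}k\sin^2\theta_k,\qquad
\Gamma_2=3\Gamma\sum_{l\ge0}\frac{(l+1)(l+2)}{2l+3}\sin^2(\delta_l-\delta_{l+2}).
\end{equation}
Since $1-P_2\le3(1-P_1)$, they satisfy $\Gamma_2\le3\Gamma_1$. As $\Delta\to0$ we
have $g\to1$, $f\simeq\Delta/(\epsilon+i\Gamma_1)$ and $t_L\to1/2\Gamma_L$ for
$L=1,2$. Only the terms $\kappa'=\kappa-1$ survive in $M$, and they give
$M=-2i\epsilon+\frac43\Gamma_2\,{\sf n}{\sf n}^T$ with ${\sf n}=(1,-1/\sqrt2)^T$.
To leading order in $\Delta$, eqs.~(\ref{t0}) and (\ref{Y}) become
\begin{eqnarray}
&&t_0=\tau_{\rm tr}\,\frac{\pi^2T^2/3+\Gamma_1^2}{\Delta^2},\label{t0c}\\
&&1-Y=2\pi T\sum_{n\ge0}\frac{\Delta^2}{(\epsilon_n+\Gamma_1)^2}
\Big[\frac{1}{3\epsilon_n}+\frac{2}{3(\epsilon_n+\Gamma_2)}\Big].\label{Yc}
\end{eqnarray}

\section{Fourth Sound in Narrow Pore}

Miura {\it et al.}\cite{Miura} showed that the walls of a narrow pore immobilize
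the aerogel at acoustic frequencies, and that the viscous boundary layer is only
about one mean free path thick. We adopt these conditions, put $v_a=0$ and neglect
losses at the walls. Equations (\ref{mass})--(\ref{drag}) then give
\begin{equation}
\omega^2\delta\rho=-(\rho_s-i\omega\tau_{\rm f}\rho_n)
(C_1^2/\rho-i\omega\zeta_3)\,\nabla^2\delta\rho .
\end{equation}
The shape of the pore enters only through a real eigenvalue of the Laplacian. The
quality factor $Q$ of every mode is therefore given by
\begin{equation}
Q^{-1}=\frac{2C_4\alpha_4}{\omega}
=\omega\Big(\frac{\rho_n\tau_{\rm f}}{\rho_s}+\frac{t_0}{1+F_0}\Big).
\label{fourth}
\end{equation}
The first term is the result of Ref.~\onlinecite{Miura}. In the gapless state it
vanishes as $T^2$ by eq.~(\ref{T2}), while the second term does not. Restoring
$\hbar$, we obtain
\begin{equation}
Q^{-1}(T=0)=\frac{\hbar\omega}{2(1+F_0^s)\,\Delta}\,
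\frac{\nu^2}{\sqrt{1-\nu^2}} .
\label{universal}
\end{equation}
This formula contains neither the phase shifts nor the mean free path. The
residual loss measures the density of states, which is accessible independently
through the heat capacity. A determination of $\tau_{\rm f}$ from $\alpha_4$
requires the second term of eq.~(\ref{fourth}) to be subtracted first.

The factor $1+F_0$ makes the residual loss small. Since
$\rho_n\tau_{\rm f}/\rho_s\ge t_1$, the $T^2$ term (\ref{T2}) overtakes it at or
below $T=\Delta/\pi\sqrt{3(1+F_0)}$. The next section shows that the slow mode is
much more sensitive to the second viscosity.

\section{Slow Sound in Bulk Aerogel}

In eq.~(\ref{slow}) the factor $1/(1+F_0)$ is replaced by $K/\rho_aC_a^2$. At
29 bar, $n\simeq2.3\times10^{28}$ m$^{-3}$ and $v_F\simeq34$ m/s give
$K\simeq2.4\times10^5$ Pa. For a 98\% aerogel with $\rho_a=0.044$ g/cm$^3$ and
$C_a\simeq50$ m/s,\cite{Takeuchi} this factor is about 2.2.

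By eq.~(\ref{bound}), the second viscosity contributes at least $5/16$ as much as
the shear viscosity at every temperature. At $T=0$ these are the only two
contributions. For $s$-wave scatterers in the gapless state, eq.~(\ref{swave}) then
shows that $\alpha_s$ exceeds the value obtained without $\zeta_3$ by the factor
\begin{equation}
1+\frac{5}{4(1-\nu^2)}>\frac94 .
\end{equation}

Near $T_c$ the shear term stays finite, while the frictional term in the bracket of
eq.~(\ref{slow}) tends to $\tau_{\rm tr}/(1-Y)$. Both this term and $t_0$ diverge as
$1/\Delta^2$. By eqs.~(\ref{t0c}) and (\ref{Yc}), the ratio of the second viscosity
term to the frictional term tends to $(K/\rho_aC_a^2)\,\Xi$, where
\begin{equation}
\Xi=\Big(\frac1{12}+x_1^2\Big)\sum_{n\ge0}\frac{1}{(n+\frac12+x_1)^2}
\Big[\frac{1}{3(n+\frac12)}+\frac{2}{3(n+\frac12+x_2)}\Big]
\end{equation}
and $x_L=\Gamma_L/2\pi T_c$. For weak pair breaking
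$\Xi\to\frac1{12}\sum_n(n+\frac12)^{-3}\simeq0.70$. In general we keep only the term
$n=0$ and use $x_2\le3x_1$:
\begin{equation}
\Xi>\frac23\,\frac{1+12x_1^2}{1+8x_1+12x_1^2}\ge\frac{4}{\sqrt3}-2\simeq0.31 .
\end{equation}
The middle expression is smallest at $x_1=1/\sqrt{12}$. For the aerogel above, the
new term is thus at least about two thirds of the frictional term, whatever the
phase shifts and the impurity density.

\section{Concluding Remarks}

We have derived the dissipative two-fluid equations of $^3$He-B in aerogel and
calculated their coefficients for arbitrary nonmagnetic phase shifts. The
attenuation at order $\omega^2$ involves three relaxation times. The one omitted
from the earlier formulas gives a substantial part of the slow mode damping and all
of the residual fourth sound damping. The frictional time vanishes as $T^2$ in the
gapless state because the current is the anticommutator of the Hamiltonian with a
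local pair operator.

The selection rule holds for any spin-independent potential, provided that the order
parameter is uniform. The explicit expressions rest in addition on the homogeneous
scattering model. In real aerogel $\Delta$ varies in space,\cite{Hanninen} and the
right-hand side of eq.~(\ref{anti}) becomes $\{\Delta({\bf r}),p_z\}/p_F$. The
variation of $\Delta$ can then restore a residual frictional damping, as can magnetic
scattering. Inelastic collisions will modify eq.~(\ref{t0c}) once $t_0$ exceeds the
inelastic lifetime. With the lifetimes quoted in Ref.~\onlinecite{Rainer}, we estimate
that this happens within about one percent of $T_c$. We have not treated these effects,
and we have made no numerical comparison with experiment. A measurement of the slow mode
damping in a sample of known elastic modulus would be the most direct test.

\end{document}
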